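\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title[Third order dispersive equations]{Third order semilinear dispersive equations \\ without the nontrapping condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider equations of Dysthe and Hogan type in two space dimensions, whose dispersion relation is an arbitrary real polynomial of degree three. For each such polynomial we find all Sobolev exponents, endpoints included, for which the initial value problem is locally well-posed, uniformly on bounded sets of data, for every choice of the nonlinear coefficients. The nontrapping condition turns out to be unnecessary. The threshold is one of $0$, $1/6$, $1/4$, $1/2$, $3/4$ and $+\infty$.
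\end{abstract}
\maketitle

\section{Introduction}\label{section:1}
This paper is concerned with the problem
\begin{alignat}{2}
\p_tu+p(\p)u&=\sum_{j=0}^3a_jf_j(u)&\quad\text{in}\quad&\R^{1+2},\label{pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\R^2,\label{data}
\end{alignat}
for a complex-valued function $u$. We assume that $\omega(k)=ip(ik)$ is a real polynomial of degree three in $k=(k_1,k_2)$. The $a_j$ are complex constants, and with $R_1=\p_1(-\Delta)^{-1/2}$,
$$
f_0(u)=uR_1\p_1|u|^2,\quad f_1(u)=|u|^2\p_1u,\quad f_2(u)=u^2\p_1\bar u,\quad f_3(u)=|u|^2u.
$$
The envelope equations of Dysthe \cite{dysthe} and Hogan \cite{hogan} for waves on deep water have this form, with
\begin{equation}\label{hogan}
p(\p)=-(b_1\p_1^3+b_2\p_1\p_2^2)+i(b_3\p_1^2+b_4\p_2^2)+b_5\p_1,\qquad b_j\in\R.
\end{equation}

Chihara \cite{chihara} proved that \eqref{pde}-\eqref{data} has a unique solution in $C([-T,T];H^s)$ with $T=T(\|u_0\|_{H^s})$, for all $a_j$, provided that $s>3$ and the principal part $p_0$ satisfies the nontrapping condition
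\begin{equation}\label{nontrapping}
\nabla p_0(k)\ne0\quad\text{for}\quad k\ne0.
\end{equation}
Later work lowered the exponent. Koch and Saut \cite{ks} treated a large class of third order equations by local smoothing, and reached $H^{3/2}$ for the Dysthe equation. For that equation Grande, Kurianski and Staffilani \cite{gks} obtained $s>1$ and showed that the flow map is not $C^3$ for $s<0$. Mosincat, Pilod and Saut \cite{mps} obtained $s>0$, as well as global solutions for small data in $L^2$. For the modified Zakharov--Kuznetsov equation, Kinoshita \cite{kinoshita} proved well-posedness for $s\geqslant1/4$ and the failure of $C^3$ dependence below $1/4$. It is remarked in \cite{mps} that his argument could be applied to Hogan's equation for pure capillary waves. The symbols in \cite{gks,kinoshita,mps} all satisfy \eqref{nontrapping}.

Our purpose is to drop \eqref{nontrapping} and to find the exact range of $s$ for every $p$. The answer is expressed through the normal forms of cubic polynomials, which were classified by Ben-Artzi, Koch and Saut \cite{bks}. Up to sign and affine terms, $\omega$ has one of the following forms in suitable affine coordinates $\zeta=(\xi,\eta)$. The last two columns define a set $\mathcal S_p\subset\R$.
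$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
\text{type}&\omega&k_1^2\text{ divides }p_0(k)&\text{otherwise}\\ \hline
\text{I}&\xi^3-3\xi\eta^2+\text{quadratic terms}&\text{---}&(0,\infty)\\
\text{II}&\xi^3+\eta^3+c\xi\eta&\text{---}&[1/4,\infty)\\
\text{III}&\xi^2\eta+\eta^2&[1/6,\infty)&[1/2,\infty)\\
\text{IV}&\xi^3+\eta^2&(1/4,\infty)&(1/2,\infty)\\
\text{V}&\xi^2\eta&[1/4,\infty)&\emptyset\\
\text{VI}&\xi^3+\xi\eta&(1/2,\infty)&\emptyset\\
\text{VII}&\xi^3&[3/4,\infty)&\emptyset
\end{array}
$$
Condition \eqref{nontrapping} holds only for I and II. From now on III--VII refer to the case that $k_1^2$ divides $p_0$, and III$'$--VII$'$ to the other case. We put $s_p=\inf\mathcal S_p$. The norms of $L^2$ and $H^s=H^s(\R^2)$ are written $\|\cdot\|$ and $\|\cdot\|_s$, and $H^\infty=\bigcap_sH^s$. We prove two theorems.

\begin{theorem}\label{thm1}
Let $s\in\mathcal S_p$ and $a_0,\dots,a_3\in\mathbb C$. For every $R>0$ there is $T>0$ such that, whenever $\|u_0\|_s\leqslant R$, the problem \eqref{pde}-\eqref{data} has a solution $u\in C([-T,T];H^s)$. It is unique in the class $\mathcal X^s_T$ defined in Section~\ref{section:5}, and $u_0\mapsto u$ is Lipschitz from this ball to $C([-T,T];H^s)$. If $s>\max\{1,s_p+1/2\}$, the solution is unique in $C([-T,T];H^s)$.
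\end{theorem}

\begin{theorem}\label{thm2}
For every $p$ there are $a_1\in\{i,-i\}$ and $a_3\in\R$ such that \eqref{pde} with $a_0=a_2=0$ has the following property. For each real $s\notin\mathcal S_p$ there are positive $t_n\to0$ and solutions $u_n\in C([0,t_n];H^\infty)$ with
$$
\sup_n\|u_n(0)\|_s<\infty,\qquad\|u_n(t_n)\|_s\to\infty.
$$
Unless $s=s_p$ and $p$ is of type {\rm I}, {\rm IV} or {\rm VI}, one can arrange that $\|u_n(0)\|_s\to0$.
\end{theorem}

Thus the conclusion of Theorem~\ref{thm1} holds for all $a_j$ if and only if $s\in\mathcal S_p$. The table shows that $\mathcal S_p\ne\emptyset$ exactly when
$$
|k_1|\leqslant C(1+|\nabla\omega(k)|).
$$
This condition, which is in the spirit of Mizohata \cite{mizohata} and involves the lower order terms of $p$, is the correct substitute for \eqref{nontrapping}. The symbol \eqref{hogan} is of type I if $b_1b_2<0$, of type II if $b_1b_2>0$, and of type III$'$ if $b_1=0$ and $b_2b_3\ne0$. The last case occurs in Hogan's model when the surface tension parameter equals one; see the coefficients listed in \cite{mps}.

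For types I and II, Theorem~\ref{thm1} extends the ranges of \cite{mps} and \cite{kinoshita} to arbitrary lower order terms. Its main content lies in the types that violate \eqref{nontrapping}. Theorem~\ref{thm2} gives actual growth of smooth solutions, not merely a lack of smoothness of the flow map. It concerns one choice of the $a_j$, and we make no claim of ill-posedness for the physical coefficients. At the three exceptional endpoints it rules out only a theory that is uniform on bounded sets.

Our proof starts from bilinear estimates in Bourgain's spaces \cite{bourgain}, as do those in \cite{kinoshita,mps}. Since $\omega$ is cubic, these reduce to sublevel sets of quadratic polynomials. They suffice except for III$'$, IV$'$ and VI, which we call the \emph{borderline types}. There the group velocity can be as small as the derivative in the nonlinear term, and one interaction does not become small as $T\to0$. The same difficulty is familiar for derivative Schr\"odinger equations with large data; see \cite{bt,doi}. We factorize this interaction in the manner of Kato \cite{kato}, and invert it as a Volterra operator in a space variable by the dyadic argument of Christ and Kiselev \cite{ck}. Comparing a Duhamel integral with a free wave cut off to a half-space is an idea found in \cite{ik}. Theorem~\ref{thm2} combines a scaling limit, as in \cite{cct}, with the blowup profile of Cazenave, Martel and Zhao \cite{cmz}.

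Section~\ref{section:2} contains the reduction to normal form and the bilinear estimates. Section~\ref{section:3} isolates the bad interaction and estimates the rest. The resulting linear equation is solved in Section~\ref{section:4}. Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~\ref{section:5} and \ref{section:6}.

\section{Normal forms and bilinear estimates}\label{section:2}
A nonzero real binary cubic form is linearly equivalent to $\xi^3-3\xi\eta^2$, $\xi^3+\eta^3$, $\xi^2\eta$ or $\xi^3$. A translation removes the terms $\xi^2,\eta^2$ in the second case, and $\xi^2,\xi\eta$ in the third. In the fourth, a shear removes $\xi\eta$ if $\eta^2$ is present, and a translation removes $\xi^2$. Dilations then give the table. An affine change of frequency amounts to a linear change of $x$ and multiplication by a plane wave. Affine terms of $\omega$ are removed by a moving frame and a phase, and $u\mapsto\overline{u(t,-x)}$ changes the sign of $\omega$. These operations preserve $H^s$.

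We denote the new space variables by $(x,y)$ and put $D=-i(\p_x,\p_y)$. After renaming the $a_j$, the equation is
\begin{equation}\label{normal}
\p_tu=i\omega(D)u+F(u,u,u).
\end{equation}
Here $F(u_1,u_2,u_3)$ is obtained from $u_1\bar u_2u_3$ by multiplying $\hat u_1(\zeta_1)\overline{\hat u_2(\zeta_2)}\hat u_3(\zeta_3)$ by
\begin{equation}\label{symbol}
a_0m(\zeta_1-\zeta_2)+ia_1\ell(\zeta_1)-ia_2\ell(\zeta_2)+a_3,
\end{equation}
where $\ell\ne0$ is a real linear form, $m(\zeta)=-\ell(\zeta)^2/|\zeta|_*$, and $|\cdot|_*$ is a Euclidean norm. The function $m$ is Lipschitz and $|m|\lesssim|\ell|$. The form $\ell$ is a multiple of $\xi$ for III--VII, while $\ell(0,1)\ne0$ for III$'$--VII$'$. We put $\Lambda(\zeta)=\jb\xi$ for III--VII and $\Lambda(\zeta)=\jb\zeta$ for the other types, where $\jb\cdot=(1+|\cdot|^2)^{1/2}$. Then \eqref{symbol} is $O(\Lambda(\zeta_1)+\Lambda(\zeta_2))$.

Let $S(t)=e^{it\omega(D)}$ and
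$$
\|u\|_{X^{s,b}}=\|\jb\zeta^s\jb{\tau-\omega(\zeta)}^b\hat u(\tau,\zeta)\|.
$$
We call $\jb{\tau-\omega(\zeta)}$ the modulation. Throughout, $0<\theta<1/100$ is small depending on $s$, and $b=1/2-\theta/8$. For $E,E'\subset\R^2$ let $B(E,E')$ be the best constant in
$$
\|uv\|_{L^2(\R^3)}^2\leqslant B\|u\|_{X^{0,b}}^2\|v\|_{X^{0,b}}^2
$$
for $u,v$ with spatial frequencies in $E,E'$. Note that $B(E,E)^{1/4}$ is the norm of an embedding into $L^4$. Hence it is subadditive in $E$, and
\begin{equation}\label{holder}
B(E,E')^2\leqslant B(E,E)B(E',E').
\end{equation}
We freely split $E$ and $E'$ into a bounded number of pieces.

\begin{lemma}\label{tools}
Suppose that $\xi$ ranges in an interval of length $K_1$ on one of $E,E'$, and that $\eta$ ranges in an interval of length $K_2$ on one of them. Fix a sign and put $H=\omega''(\zeta)\pm\omega''(\zeta')$. Then $B=B(E,E')$ obeys the following bounds, the hypotheses being required for all $(\zeta,\zeta')\in E\times E'$.
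\begin{itemize}
\item[(i)] $B\lesssim K_1K_2$. If one factor has modulation at least $\lambda_0$, this improves to $K_1K_2\lambda_0^{\theta-1}$.
\item[(ii)] If $|\omega_\xi(\zeta)-\omega_\xi(\zeta')|\geqslant G$, then $B\lesssim K_2G^{-1}(K_1G)^\theta$. The last factor can be dropped if $b$ is replaced by a number greater than $1/2$.
\item[(iii)] If $|H_{11}|\geqslant G$, then $B\lesssim K_2G^{-1/2}$. If also $|\det H|\geqslant\Delta$, then $B\lesssim\Delta^{-1/2}(K_2^2\Delta/G)^\theta$.
\item[(iv)] If $|\det H|\geqslant\Delta$, then $B\lesssim\Delta^{-1/2}((K_1+K_2)^2\Delta^{1/2})^\theta$.
\end{itemize}
The roles of $\xi$ and $\eta$ can be interchanged.
\end{lemma}

\begin{proof}
For fixed $\zeta_0=\zeta\pm\zeta'$, the function $q(\zeta')=\omega(\zeta)\pm\omega(\zeta')$ is a polynomial of degree at most two, with gradient $\pm(\nabla\omega(\zeta')-\nabla\omega(\zeta))$ and Hessian $H$. Suppose that, for all $\zeta_0$, $\tau$ and $\lambda\geqslant1$,
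\begin{equation}\label{sublevel}
|\{\zeta'\in E':\ \zeta\in E,\ |q(\zeta')-\tau|\leqslant\lambda\}|\leqslant A\lambda^{1-\theta}.
\end{equation}
Let $u,v$ have dyadic modulations $\lambda_1,\lambda_2$. The Cauchy--Schwarz inequality, applied to the Fourier transform of $uv$ or $u\bar v$, gives
$$
\|uv\|^2\lesssim A\min(\lambda_1,\lambda_2)\max(\lambda_1,\lambda_2)^{1-\theta}\|u\|^2\|v\|^2.
$$
Summing over $\lambda_1,\lambda_2$, we get $B\lesssim A$.

The set in \eqref{sublevel} lies in a $K_1\times K_2$ rectangle, which gives (i). In (ii) its sections with $\eta'$ fixed have measure $\lesssim\min(K_1,\lambda/G)$. In (iii) write $q=\frac12H_{11}(\xi'-l(\eta'))^2+r(\eta')$, where $l$ is affine and $r''=\det H/H_{11}$. The sections have measure
$$
\lesssim|H_{11}|^{-1/2}\lambda(\lambda+|r(\eta')-\tau|)^{-1/2},
$$
which gives the first bound. The second follows from
$$
\int|r-\tau|^{\theta-1/2}d\eta'\lesssim|r''|^{\theta-1/2}K_2^{2\theta}
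$$
on intervals of length $K_2$. To see this, factor $r-\tau$ over $\mathbb C$ and use the Cauchy--Schwarz inequality. For (iv), rotate the coordinates for each $\zeta_0$ so that $|H_{11}|\geqslant\Delta^{1/2}$.
\end{proof}

For $\xi^2\eta+\eta^2$ the Hessian degenerates on a parabola, and we need a further computation.

\begin{lemma}\label{parabola}
Let $\omega=\xi^2\eta+\eta^2$ and $\varrho(\zeta)=1+|\xi|+|\eta|^{1/2}$. Suppose that $\max(\varrho(\zeta),\varrho(\zeta'))\sim R$ and $\jb{\zeta'}\sim M$ on $E\times E'$. Then $B(E,E')\lesssim R^{-1/3}$. If $M\ll R^2$, then
$$
B(E,E')\lesssim R^{-1+5\theta}\min(1,M/R).
$$
\end{lemma}

\begin{proof}
We may assume that $R$ is large. We have $\nabla\omega=(2\xi\eta,\xi^2+2\eta)$ and $\det\omega''=4d$, where $d=\eta-\xi^2$. By parabolic homogeneity, $\varrho\sim R$ implies that $|\omega_\xi|\gtrsim R^3$ or $|\omega_\eta|\gtrsim R^2$. So if $\varrho\ll R$ on one of the two sets, Lemma~\ref{tools}\,(ii) gives
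$$
B\lesssim(MR^{-3}+\min(M,R)R^{-2})R^{4\theta}.
$$
This suffices, because $M\lesssim R^2$.

Now let $\varrho\sim R$ on both sets, so that $M\gtrsim R$. Let $\Phi=\{\varrho\sim R,\ |d|\leqslant cR^2\}$ with $c$ small. The rest of $\{\varrho\sim R\}$ is covered by boundedly many rectangles $Q$ on which $|d|\gtrsim R^2$, and $B(Q,Q)\lesssim R^{-1+5\theta}$ by (iv) with the plus sign. If $M\ll R^2$, then $E'$ does not meet $\Phi$, and $|\omega_\xi|\ll R^3$ on $E'$ while $|\omega_\xi|\sim R^3$ on $\Phi$. Thus (ii) and \eqref{holder} prove the second assertion. It remains to show that $B(\Phi,\Phi)\lesssim R^{-1/3}$, and we may fix the sign of $\xi$ on $\Phi$.

We verify \eqref{sublevel} with the plus sign. Let $\zeta_c=(\xi_c,\eta_c)$ be the midpoint of $\zeta$ and $\zeta'$, put $d_c=d(\zeta_c)$, and write the two points as $\zeta_c\pm(v,w+2\xi_cv)$. This change of variables preserves area, the two values of $d$ are $d_c-v^2\pm w$, and
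$$
q=2\omega(\zeta_c)+2(w+3\xi_cv)^2+2d_cv^2.
$$
Since $|\xi_c|\sim R$ and $d_c\geqslant-cR^2$, we have $q_{vv}\gtrsim R^2$. Also $\det q''=16d_c$.

If both points lie in $\{|d|\leqslant R^{2/3}\}$, then $|w|\leqslant R^{2/3}$, and the proof of (iii) gives $A\lesssim R^{-1/3}$. Next let both lie in $\{K\leqslant d\leqslant2K\}$, or both in $\{K\leqslant-d\leqslant2K\}$, where $R^{2/3}\leqslant K\leqslant cR^2$. Then $|w|\leqslant K$. If $|d_c|\geqslant K/2$, the proof of (iii) gives
\begin{equation}\label{strip}
A\lesssim K^{-1/2}(K^3R^{-2})^\theta.
\end{equation}
If $|d_c|<K/2$, then $v^2\sim K$ and $|q_v|\gtrsim R^2K^{1/2}$. The proof of (ii) gives $A\lesssim K^{1/2}R^{-2}(KR^2)^\theta$, which implies \eqref{strip}. Summing the fourth roots of \eqref{strip} over $K=2^jR^{2/3}$ finishes the proof.
\end{proof}

For a dyadic number $N\geqslant1$, write $a\approx N$ if $N\leqslant a<2N$. Given dyadic $M\leqslant N$ and $L$, the set of $(\zeta,\zeta')$ with
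$$
\jb\zeta\approx N,\qquad\jb{\zeta'}\approx M,\qquad\max(\Lambda(\zeta),\Lambda(\zeta'))\approx L
$$
is a disjoint union of at most two products $E\times E'$, which we call cells. Let $\gamma(N,M,L)$ be the maximum of $LM^{-2s}B(E,E')$ over these cells.

\begin{lemma}\label{bilinear}
Let $s\in\mathcal S_p$, and let $\theta$ be small. If $p$ is not of borderline type, then $\sum_M\gamma\lesssim1$ uniformly in $N$ and $L$. For the borderline types,
\begin{equation}\label{gamma}
\sum_M\gamma\lesssim L^{7\theta},\qquad\sum_{M\gtrsim L^{3/5}}\gamma\lesssim L^{-c},
\end{equation}
where $c>0$ is independent of $\theta$.
\end{lemma}

\begin{proof}
The labels (i)--(iv) refer to Lemma~\ref{tools}. By (i) we may take $N$ large. Since $s>0$, a bound $LB\lesssim M^{5\theta}$ is always sufficient.

\emph{Types {\rm I} and {\rm II}.} Here $L=N$. If $M\ll N$, the group velocities differ by $\gtrsim N^2$, and (ii) gives $LB\lesssim M^{3\theta}$. If $M\sim N$, we use \eqref{holder}. For type I, $|\det\omega''|\sim N^2$, and (iv) on small squares gives $LB\lesssim N^{3\theta}$. For type II, by symmetry it is enough to consider a set on which $\xi$ has size $N$ and a fixed sign. By (iii), its part with $|\eta|\leqslant1$ has constant $\lesssim N^{-1/2}$, and its part with $\pm\eta\approx K$ has constant $\lesssim(NK)^{-1/2}K^{3\theta}$. Summing fourth roots, we get $LB\lesssim N^{1/2}$, and $\gamma\lesssim1$ for the boundedly many $M\sim N$.

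\emph{Type {\rm III}.} Lemma~\ref{parabola} applies with $R\sim L+N^{1/2}$. It gives $LB\lesssim M^{5\theta}$ unless $M\sim N\sim R^2$, and in that case $LB\lesssim M^{1/3}$.

\emph{Type {\rm III$'$}.} We have $L=N$. Split the cell according to the dyadic value of $R$, where $L^{1/2}\lesssim R\lesssim L$. Lemma~\ref{parabola} gives
$$
LB\lesssim L^{6\theta}\bigl(\min(M,L^{1/2})+M^{5/6}\bigr),
$$
and \eqref{gamma} follows for $s\geqslant1/2$.

\emph{Types {\rm IV}, {\rm V} and {\rm VII}.} One component of $\nabla\omega$ is a multiple of $\xi^2$. Hence (ii) gives $LB\lesssim ML^{-1+3\theta}\lesssim M^{3\theta}$ if $L\gg M$. Let $L\lesssim M$.

For IV use (iii) with the plus sign and the variables interchanged. We have $H_{22}=4$ and $\det H=24(\xi+\xi')$. This yields
\begin{equation}\label{four}
B\lesssim L^{-1/2+3\theta}.
\end{equation}
Indeed, this is immediate if $L\lesssim1$ or if $|\xi|\ll L$ on one of the sets. Otherwise we fix the sign of $\xi$ and use \eqref{holder}. Thus $LB\lesssim M^{1/2+3\theta}$, which suffices for $s>1/4$.

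For V and VII we fix the signs of all coordinates, and then choose the sign in $H$. Consider V, where $H_{11}=2(\eta\pm\eta')$ and $\det H=-4(\xi\pm\xi')^2$. If $L\gg1$, we arrange $|\det H|\sim L^2$, and (iv) gives $LB\lesssim M^{3\theta}$. If $L\lesssim1$, we arrange $|H_{11}|\sim N$, and (iii) gives $B\lesssim MN^{-1/2}$. Then $\gamma\lesssim(M/N)^{1/2}$ for $s\geqslant1/4$. For VII, (i) if $L\lesssim1$ and (iii) if $L\gg1$ give $B\lesssim ML^{-1/2}$. Then $\gamma\lesssim(L/M)^{1/2}$ for $s\geqslant3/4$, which is summable over $M\gtrsim L$.

\emph{Types {\rm IV$'$} and {\rm VI}.} As $s>1/2$, it suffices to show $LB\lesssim M(ML)^{2\theta}$. If $L\gg M$, the velocities differ by $\gtrsim L$ and (ii) applies. Let $L\lesssim M$. For IV$'$, the proof of \eqref{four} applies to the whole strips $\{\jb\xi\approx K\}$, and summation gives $B(\R^2,\R^2)\lesssim1$. For VI, $\det H=-4$ with the plus sign, and (iv) gives $B\lesssim M^{2\theta}$.
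\end{proof}

\section{A decomposition of the nonlinear term}\label{section:3}
For the borderline types we first locate the slow waves. Put $h=\eta$ for III$'$ and IV$'$, and $h=\xi$ for VI. Let
$$
\Sigma=\{|\omega_\xi|<|h|^{5/4}/16\},\qquad\Sigma^*=\{|\omega_\xi|<32|h|^{5/4}\}.
$$
The following facts, valid where $\Lambda$ is large, are read off from $\nabla\omega$. Outside $\Sigma$ we have $|\nabla\omega|\gtrsim\Lambda^{5/4}$. On $\Sigma^*$ we have $\Lambda\sim|h|$, the ratio $\omega_\eta/h$ lies between two positive constants, and
\begin{equation}\label{slow}
|\xi|\lesssim|\eta|^{1/4}\ \ (\text{III}'),\qquad|\xi|\lesssim|\eta|^{5/8}\ \ (\text{IV}'),\qquad-\eta\sim\xi^2\ \ (\text{VI}).
\end{equation}

Choose smooth functions $\psi,\chi,\tilde\chi$ with values in $[0,1]$ and supports in $[-2,2]$, $[1/2,2]$ and $[1/8,8]$. We require $\psi=1$ on $[-1,1]$, $\tilde\chi=1$ on $[1/4,4]$, and $\sum_{j\in\mathbb Z}\chi(2^jr)=1$ for $r>0$. Let $V_0$ be a large dyadic number. For dyadic $V\geqslant V_0$ put
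$$
\pi_V^\pm=\chi(\pm h/V)\psi(\omega_\xi/V^{5/4}),\qquad\tilde\pi_V^\pm=\tilde\chi(\pm h/V)\psi(\omega_\xi/V^{5/4}).
$$
Both are supported in $\Theta_V^\pm=\{V/8\leqslant\pm h\leqslant8V,\ |\omega_\xi|\leqslant2V^{5/4}\}\subset\Sigma^*$. Write $\phi_V$ for the sharp restriction of $\phi$ to the frequencies $|\zeta|\leqslant V^{3/5}$. With $\alpha=a_0m+ia_1\ell$, define
$$
\mathcal B(u_1,u_2,u_3)=\sum_{V\geqslant V_0,\,\pm}\tilde\pi_V^\pm(D)\Bigl[(u_3)_V\,\overline{(u_2)_V}\;\alpha(D)\pi_V^\pm(D)u_1\Bigr].
$$
For the other types put $\mathcal B=0$. In all cases let $\mathcal R=F-\mathcal B$.

\begin{lemma}\label{trilinear}
If $s\in\mathcal S_p$ and $\theta$ is small, then
$$
\|\mathcal R(u_1,u_2,u_3)\|_{X^{s,-b}}\leqslant C(V_0)\prod_{j=1}^3\|u_j\|_{X^{s,b}}.
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the symbol of $\mathcal R$. By duality we must bound
\begin{equation}\label{form}
\int\frac{|\sigma|\jb{\zeta_4}^s}{\jb{\zeta_1}^s\jb{\zeta_2}^s\jb{\zeta_3}^s}\prod_{j=1}^4\hat v_j(\tau_j,\zeta_j)
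\end{equation}
for $\hat v_j\geqslant0$ and $\|v_j\|_{X^{0,b}}=1$. The integral is over $\sum(-1)^j(\tau_j,\zeta_j)=0$.

The two largest $\jb{\zeta_j}$ are comparable, and so are the two largest $\Lambda(\zeta_j)$. Among the three ways of dividing the indices into two pairs, at least one separates both of these couples. So we may fix a pairing, and assume that the two pairs, suitably ordered, lie in cells of sizes $(N,M,L)$ and $(N',M',L')$ with $N\sim N'$ and $L\sim L'$. The multiplier in \eqref{form} is then at most a constant times
\begin{equation}\label{multiplier}
\frac{|\sigma|}{L}\Bigl(\frac{\jb{\zeta_4}}{N}\Bigr)^{2s}\cdot\frac{(LL')^{1/2}}{(MM')^s},
\end{equation}
and the first two factors are bounded. For a pair $(i,j)$ put
$$
A_{ij}(N,L)=\sum_M\sum_{E\times E'}L^{1/2}M^{-s}\|1_E(D)v_i\cdot1_{E'}(D)v_j\|.
$$
The contribution of the pairing $(i,j),(k,l)$ is $\lesssim\sum A_{ij}(N,L)A_{kl}(N',L')$. Since the cells are disjoint, the Cauchy--Schwarz inequality gives
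$$
A_{ij}(N,L)\lesssim\Bigl(\sum_M\gamma\Bigr)^{1/2}c_{ij}(N,L),\qquad\sum_{N,L}c_{ij}(N,L)^2\leqslant1.
$$
By Lemma~\ref{bilinear}, this settles the types that are not borderline, and also the range $L\lesssim V_0$.

Let $p$ be borderline and $L\gg V_0$. By \eqref{gamma} the argument loses at most $L^{7\theta}$, so it is enough to gain a fixed negative power of $L$. If $\max(M,M')\gtrsim L^{3/5}$, the second part of \eqref{gamma} provides it. Otherwise each pair consists of a low frequency, of size $\ll L^{3/5}$, and a high one with $\Lambda\sim L$. The low frequencies have $|\nabla\omega|\lesssim L^{6/5}$. If a high frequency is outside $\Sigma$, Lemma~\ref{tools}\,(ii) gives $LB\lesssim ML^{-1/4+2\theta}$ for its pair, which is enough since $s\geqslant1/2$. If $\zeta_4$ is low, the second factor of \eqref{multiplier} is $O(L^{-2/5})$. We are left with three cases, in which $\zeta_4$ and one other frequency are high and lie in $\Sigma$.

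If $\zeta_1$ is high, the symbol of $\mathcal B$ equals $\alpha(\zeta_1)$. As $m$ is Lipschitz, $|\sigma|\lesssim\jb{\zeta_2}\lesssim L^{3/5}$.

If $\zeta_3$ is high, then $|\sigma|\lesssim\Lambda(\zeta_1)+\Lambda(\zeta_2)\lesssim L^{3/5}$.

If $\zeta_2$ is high, then $\zeta_2+\zeta_4=O(L^{3/5})$. For VI this contradicts \eqref{slow}. For III$'$ and IV$'$, \eqref{slow} gives $\omega(\zeta_2)+\omega(\zeta_4)\gtrsim L^2$, while $\omega(\zeta_1)+\omega(\zeta_3)=O(L^{9/5})$. Hence some modulation is $\gtrsim L^2$. For the pair containing it, Lemma~\ref{tools}\,(i) replaces $LB$ by $M^2L^{-1+2\theta}\lesssim ML^{-2/5+2\theta}$.
\end{proof}

We abbreviate $\mathcal R(u,u,u)$ to $\mathcal R(u)$, and likewise for $F$ and $\mathcal B$. The sum defining $\mathcal B$ is locally finite in frequency. So for $u\in X^{s,b}\cap L^\infty_tH^s$, the distribution $F(u)=\mathcal R(u)+\mathcal B(u)$ is the limit of $F(1_{\{|D|\leqslant N\}}u)$ as $N\to\infty$. This is how the nonlinear term is understood for rough solutions.

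\section{A linear equation of Volterra type}\label{section:4}
Let $0<T\leqslant1$, $I=[0,T]$ and
$$
\cD G=\psi(t)\int_0^tS(t-t')1_I(t')G(t')\,dt'.
$$
For $1/2<b'<1-b$ we use the following standard facts \cite[Section~2.6]{tao}. The space $X^{s,b'}$ embeds in the space $C_b(\R;H^s)$ of bounded continuous functions, and
\begin{equation}\label{standard}
\|\psi(t)S(t)f\|_{X^{s,b'}}\lesssim\|f\|_s,\qquad\|\cD G\|_{X^{s,b'}}\lesssim T^{1-b-b'}\|G\|_{X^{s,-b}}.
\end{equation}
Moreover, a bound for $S(t)f$ in a norm invariant under multiplication by $e^{it\tau}$ transfers to $X^{0,b'}$. We put $Z=X^{s,b}\cap C_b(\R;H^s)$.

For the rest of this section $p$ is borderline and $s\in\mathcal S_p$. Take $s'=1/3$ for III$'$, and $1/2<s'<s$ for IV$'$ and VI. Put $\ep=(s-s')/2$, and take $b'$ so close to $1/2$ that $2b'-1\leqslant\ep$. Define $Y$ like $X^{s,b'}$, but with the weight $\jb\zeta^s$ replaced by $\jb\zeta^{s'}$ on $\Sigma^*$. All constants in this section are independent of $T$ and $V_0$.

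Our goal is to solve $u=z+\cD\mathcal B(u,\phi,\phi)$ for given $z\in X^{s,b'}$ and $\phi\in Y$. Split $\phi_V=\phi_V^1+\phi_V^2$. For III$'$, $\phi_V^2$ is the part with $|\xi|>V^{1/2}/4$, and otherwise $\phi_V^2=0$. Bernstein's inequality gives
\begin{equation}\label{bernstein}
\|\phi_V\|_{L^\infty}+\|\phi_V^1\|_{L^\infty}\lesssim V^{2/5}\|\phi\|_Y.
\end{equation}

\begin{lemma}\label{smoothing}
There is $\delta>0$ with the following property. If $\|\phi\|_Y\leqslant R$, there is a probability measure $\mu$ on $\R$ with positive density such that
\begin{equation}\label{s1}
\|1_I(t)1_J(y)\phi_V^1S(t)f\|\lesssim R\mu(J)^\delta V^{-1/2}\|f\|
\end{equation}
for all intervals $J$, all $V$, and all $f$ with frequencies in $\Theta_V^\pm$. For {\rm III$'$} and such $f$ we also have
\begin{equation}\label{s2}
\|S(t)f\|_{L^4(\R^3)}\lesssim V^{-1/8}\|f\|,\qquad\sum_VV^{3/2}\|\phi_V^2\|_{L^4(\R^3)}^4\lesssim R^4.
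\end{equation}
In particular, $\|1_I\phi_VS(t)f\|\lesssim RV^{-1/2}\|f\|$ for all three types.
\end{lemma}

\begin{proof}
Let $\phi_{V,M}$ be the part of $\phi_V^1$ with $\jb\zeta\approx M$. The values of $\omega_\eta$ at its frequencies and on $\Theta_V^\pm$ differ by $\gtrsim V$. So Lemma~\ref{tools}\,(ii), with exponent $b'$, gives the constant $M/V$.

For III$'$ this improves to $M^{1/2}/V$. For the part of $f$ with $|\xi|\leqslant M^{1/2}$, this follows from its smaller width in $\xi$. On the other part $|\omega_\xi|\gtrsim M^{1/2}V$, whereas $|\omega_\xi|\lesssim MV^{1/2}\ll M^{1/2}V$ at the frequencies of $\phi_{V,M}$, and (ii) applies again. By the choice of $s'$, in all cases there is $c>0$ such that
\begin{equation}\label{sharp}
\|1_I\phi_{V,M}S(t)f\|\lesssim RM^{-c}V^{-1/2}\|f\|.
\end{equation}

Sobolev's inequality in $(t,x)$ gives $\|\phi_{V,M}\|_{L^2_yL^\infty_{t,x}}\lesssim RM^4$. The function $\phi_{V,M}$ does not depend on $V$ once $V\geqslant64M^2$. Hence
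$$
e^{-y^2}+R^{-2}\sum_MM^{-10}\sup_{V,t,x}|\phi_{V,M}(t,x,y)|^2
$$
has integral comparable to one. Let $\mu$ be the probability measure proportional to this density. The change of variable $\eta\mapsto\omega$ and Plancherel's theorem give the smoothing estimate $\|S(t)f\|_{L^\infty_yL^2_{t,x}}\lesssim V^{-1/2}\|f\|$, as in \cite{kpv}. Therefore
$$
\|1_J\phi_{V,M}S(t)f\|\lesssim RM^5\mu(J)^{1/2}V^{-1/2}\|f\|.
$$
Summing the minimum of this bound and \eqref{sharp} over $M$, we obtain \eqref{s1}.

The Stein--Tomas theorem \cite[Chapter~IX]{stein} states that $\|S(t)f\|_{L^4(\R^3)}\lesssim\|f\|$ if $\hat f$ is supported in a fixed compact set on which $\det\omega''\ne0$. For III$'$ it follows that the constant is $O(K^{-1/4})$ on the image of such a set under $(\xi,\eta)\mapsto(K\xi,K^2\eta)$. Taking $K=V^{1/2}$ gives the first part of \eqref{s2}. The frequencies of $\phi_V^2$ with $|\xi|\approx K$ satisfy $|\eta|\ll K^2$ and lie outside $\Sigma^*$, where the weight of $Y$ is $\jb\zeta^s\geqslant K^{1/2}$. If $c_K$ is the $Y$-norm of the part of $\phi$ with $|\xi|\approx K$, then
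$$
V^{3/8}\|\phi_V^2\|_{L^4}\lesssim\sum_{K\gtrsim V^{1/2}}(V^{1/2}/K)^{3/4}c_K.
$$
The right side is square summable in $V$, and the second part follows.
\end{proof}

Let $N_V$ be the size of $|\zeta|$ on $\Theta_V^\pm$, which is $V$ or $V^2$. Let $\cH^s$ be the Hilbert space of families $g=(g_V^\pm)$ in $L^2(I\times\R^2)$ with $\sum N_V^{2s}\|g_V^\pm\|^2<\infty$. Put
$$
(A_\phi u)_V^\pm=V^{-1/2}\,\overline{\phi_V}\,\alpha(D)\pi_V^\pm(D)u,\qquad C_\phi g=\sum_{V,\pm}V^{1/2}\tilde\pi_V^\pm(D)(\phi_Vg_V^\pm),
$$
so that $\mathcal B(u,\phi,\phi)=C_\phi A_\phi u$ on $I$.

\begin{lemma}\label{volterra}
{\rm (i)} We have $\|A_\phi z\|_{\cH^s}\lesssim\|\phi\|_Y\|z\|_{X^{s,b'}}$, and the same with $s'$ in place of $s$.

{\rm (ii)} We have $\|\cD C_\phi g\|_Z+V_0^{\ep}\|\cD C_\phi g\|_Y\lesssim\|\phi\|_Y\|g\|_{\cH^s}$.

{\rm (iii)} On both $\cH^s$ and $\cH^{s'}$, the operator $A_\phi\cD C_{\tilde\phi}$ has norm $\lesssim\|\phi\|_Y\|\tilde\phi\|_Y$. If $\|\phi\|_Y\leqslant R$ and $V_0$ is large depending on $R$, then $1-A_\phi\cD C_\phi$ is invertible on both spaces, and its inverse has norm at most $C(R)$.
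\end{lemma}

\begin{proof}
Since $|\alpha|\lesssim V$ on $\Theta_V^\pm$ and these sets have bounded overlap, (i) follows from Lemma~\ref{smoothing}.

For (ii), let $G=1_I\tilde\pi_V^\pm(D)(\phi_Vg_V^\pm)$, normalized by $\|\phi\|_Y=\|g_V^\pm\|=1$. The dual of the last estimate in Lemma~\ref{smoothing} is
$$
\Bigl\|\int a(t)S(-t)G(t)\,dt\Bigr\|\lesssim V^{-1/2}\|a(t)g_V^\pm\|
$$
for bounded functions $a$. Taking indicator functions, we see that the Duhamel integral of $G$ is continuous in $L^2$, with norm $\lesssim V^{-1/2}$. Taking exponentials, we get
$$
\sup_\tau\|\hat G(\tau+\omega(\zeta),\zeta)\|_{L^2_\zeta}\lesssim V^{-1/2}.
$$
As $b<1/2$, this implies $\|G\|_{X^{0,b-1}}\lesssim V^{-1/2}$. Now $(\p_t-i\omega(D))\cD G$ equals $G$ plus $\psi'$ times the Duhamel integral. Hence $\|\cD G\|_{X^{0,b}}\lesssim V^{-1/2}$. Next, use the same bound for modulations below $V^2$, and $\|G\|\lesssim V^{2/5}$ for those above. This gives
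$$
\|\cD G\|_{X^{0,b'}}\lesssim\|G\|_{X^{0,b'-1}}\lesssim V^{-1/2+(2b'-1)}\leqslant V^{-1/2+\ep}.
$$
The frequencies of $G$ lie in $\Sigma^*$, and $N_V^{s'}\leqslant N_V^sV^{-2\ep}$. Square summation proves (ii).

We turn to (iii). Put $\cK=A_\phi\cD C_{\tilde\phi}$. We may assume that both functions have norm at most $R$, and we let $\mu$ be the average of their measures. The two signs do not interact, and we treat the plus sign. For the other, reverse the direction of $y$. The matrix entries of $\cK$ vanish unless $V\sim V'$, and they are
$$
(VV')^{1/2}\,\overline{\phi_V}\,\cD\,\pi(D)\,\tilde\phi_{V'},\qquad\pi=V^{-1}\alpha\pi_V^+\tilde\pi_{V'}^+.
$$
So on either space it suffices to estimate the entries uniformly. We divide $\cK$ into three parts.

Let $\cK_2$ collect the terms containing $\phi_V^2$ or $\tilde\phi_{V'}^2$. The Christ--Kiselev lemma \cite{ck} says that an integral operator bounded from $L^{q_1}_t$ to $L^{q_2}_t$, with values in Banach spaces and $q_1<q_2$, remains bounded when restricted to $t'<t$. Together with Lemma~\ref{smoothing} and its dual, it gives
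\begin{gather*}
\|\cD\pi(D)\|_{L^{4/3}\to L^4}\lesssim V^{-1/4},\\
\|\cD\pi(D)\tilde\phi^1_{V'}\|_{L^2\to L^4}+\|\overline{\phi_V^1}\cD\pi(D)\|_{L^{4/3}\to L^2}\lesssim RV^{-5/8}
\end{gather*}
on $I\times\R^2$. Hence, for every interval $I'\subset I$,
\begin{equation}\label{k2}
\|1_{I'}\cK_21_{I'}\|\lesssim R\sup_VV^{3/8}\bigl(\|1_{I'}\phi_V^2\|_{L^4}+\|1_{I'}\tilde\phi_V^2\|_{L^4}\bigr)\lesssim R^2.
\end{equation}

In the remaining term, $\cD\pi(D)$ acts on $I$ as a multiplier in $\xi$ and a convolution in $(t,y)$, with kernel a constant times
$$
1_{\{t>0\}}k(t,\xi,y),\qquad k=\int e^{i(y\eta+t\omega)}\pi(\xi,\eta)\,d\eta.
$$
Let $W=V$ for III$'$ and IV$'$, and $W=V^{5/4}$ for VI. For fixed $\xi$, the function $\pi$ is supported in an interval of length $\lesssim W$, and $|\p_\eta^j\pi|\lesssim W^{-j}$. On that interval $\omega_\eta\sim V$, $|\omega_{\eta\eta}|\lesssim V/W$ and $\omega_{\eta\eta\eta}=0$. Write $1_{\{t>0\}}=1_{\{y<0\}}+e(t,y)$. On the support of $e$ we have $ty\geqslant0$, so that $|y+t\omega_\eta|\sim|y|+V|t|$. Three integrations by parts give
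$$
|ek|\lesssim W(1+W|y|+WV|t|)^{-3},\qquad\iint\sup_\xi|ek|\,dt\,dy\lesssim V^{-2}.
$$
By \eqref{bernstein}, the part $\cK_1$ with kernel $ek$ satisfies
\begin{equation}\label{k1}
\|\cK_1\|\lesssim R^2V_0^{-1/5}.
\end{equation}

The last part $\cK_0$ is the restriction to $y<y'$ of the operator $\cK_\infty$ with the full kernel $k$. By \eqref{s1} and its dual,
$$
\|1_J\cK_\infty1_{J'}\|\lesssim R^2\mu(J)^\delta\mu(J')^\delta.
$$
Divide $\R$ into $2^j$ intervals of equal $\mu$-measure, and call them intervals of generation $j$. Up to a null set, $\{y<y'\}$ is the disjoint union of the products $J\times J'$, where $J$ and $J'$ are the left and right halves of such an interval. By orthogonality, the products of generation $j$ contribute an operator of norm $\lesssim R^22^{-2j\delta}$. Summation over $j$ gives
\begin{equation}\label{k0}
\|1_J\cK_01_J\|\lesssim R^2\mu(J)^{2\delta}
\end{equation}
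for intervals $J$ of any generation, including $J=\R$. This proves that $\|\cK\|\lesssim R^2$.

For the inverse we use a simple fact. A triangular block operator with $n$ invertible diagonal blocks is invertible, with a bound depending only on $n$, on its norm, and on the norms of the inverses of these blocks. Choose a generation, depending only on $R$, for which the norm in \eqref{k0} is at most $1/2$. Since $\cK_0$ is triangular in $y$, the operator $1-1_{I'}\cK_01_{I'}$ has an inverse of norm at most $C_0(R)$, for every $I'\subset I$. By \eqref{k1}, $\|\cK_1\|\leqslant1/(4C_0)$ if $V_0$ is large. By \eqref{s2} and \eqref{k2}, $I$ can be divided into at most $C_1(R)$ intervals $I'$ with $\|1_{I'}\cK_21_{I'}\|\leqslant1/(4C_0)$. For these, $1-1_{I'}\cK1_{I'}$ has an inverse of norm at most $2C_0$. Finally $\cK$ is triangular in $t$, and (iii) follows.
\end{proof}

\section{Contraction argument}\label{section:5}
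We now prove Theorem~\ref{thm1}. For the borderline types put
$$
\mathcal E_\phi=\cD C_\phi(1-A_\phi\cD C_\phi)^{-1}A_\phi.
$$
Then $r=\mathcal E_\phi z$ satisfies $r=\cD\mathcal B(z+r,\phi,\phi)$, and $\mathcal E_\phi$ depends only on the restriction of $\phi$ to $I$. For the other types put $Y=X^{s,b'}$ and $\mathcal E_\phi=0$. The class $\mathcal X_T^s$ consists of those $u\in C([-T,T];H^s)$ which agree with an element of $Y\cap Z$ on each of $[-T,0]$ and $[0,T]$. The map $u\mapsto\overline{u(-t,-x,-y)}$ preserves these spaces and the form of \eqref{normal}, so we need only consider $t\geqslant0$.

\emph{Existence.} Take $R'\geqslant2$ so large that $\|\psi S(t)u_0\|_{X^{s,b'}}\leqslant R'/2$ whenever $\|u_0\|_s\leqslant R$. On the ball $\|z\|_{X^{s,b'}}+\|r\|_Y\leqslant R'$ consider the map
\begin{equation}\label{map}
(z,r)\longmapsto\bigl(\psi S(t)u_0+\cD\mathcal R(z+\mathcal E_{z+r}z),\ \mathcal E_{z+r}z\bigr).
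\end{equation}
The operators $A_\phi$ and $C_\phi$ are real-linear in $\phi$. By Lemma~\ref{volterra} and the resolvent identity, the map $(z,r)\mapsto\mathcal E_{z+r}z$ is bounded and Lipschitz on this ball. The constants are $C(R')$ as a map into $Z$, and $C(R')V_0^{-\ep}$ as a map into $Y$. Fix $V_0$ so that the latter is at most $1/4$. By Lemma~\ref{trilinear} and \eqref{standard}, the term $\cD\mathcal R$ in \eqref{map} has norm and Lipschitz constant at most $C(R',V_0)T^{1-b-b'}$. Fix $T$ so that this too is at most $1/4$.

Then \eqref{map} is a contraction of the ball, and its fixed point is a Lipschitz function of $u_0$. Hence so is $u=z+r=z+\mathcal E_{z+r}z\in Y\cap Z$. We have
$$
u=\psi S(t)u_0+\cD\mathcal R(u)+\cD\mathcal B(u),
$$
so $u$ solves \eqref{normal} on $I$.

\emph{Uniqueness.} Let $u\in Y\cap Z$ solve the problem near $t=0$. Enlarge $R'$ so that it exceeds $\|u\|_Y+\|u\|_Z$, choose $V_0$ accordingly, and take $T$ small. Put
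$$
z=\psi S(t)u_0+\cD\mathcal R(u),\qquad g=A_uu,\qquad r=\cD C_ug.
$$
Then $u=z+r$ on $I$. For the borderline types, $g\in\cH^{s'}$ because $Y\subset X^{s',b'}$, and $(1-A_u\cD C_u)g=A_uz\in\cH^s$. This operator is invertible on both spaces. Therefore $g\in\cH^s$ and $r=\mathcal E_uz=\mathcal E_{z+r}z$. By the bounds above, $(z,r)$ lies in the ball, so it is the fixed point of \eqref{map}. Two solutions with the same data thus agree for a short time. The norms are invariant under time translation, and we can repeat the argument to cover the whole interval.

Finally, let $s>\max\{1,s_p+1/2\}$, and let $u\in C(I;H^s)$ be any solution. Since $H^s\cdot H^{s-1}\subset H^{s-1}$, we have $F(u)\in C(I;H^{s-1})$. Hence $u$ has an extension in $X^{s,0}\cap X^{s-1,1}\subset X^{s-b',b'}$. Choose $s_0\in(s_p,s-1/2)$, and then $b'$ so close to $1/2$ that $s-b'\geqslant s_0$. The uniqueness just proved applies at the exponent $s_0$. The proof of Theorem~\ref{thm1} is complete.

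\section{Growth of Sobolev norms}\label{section:6}
To prove Theorem~\ref{thm2}, we take $a_0=a_2=0$ and $a_1=\pm i$ in \eqref{pde}, and adjust $a_3\in\R$ so that the normal form is
\begin{equation}\label{bad}
\p_tu=i\omega(D)u+|u|^2(1+\ell(D))u.
\end{equation}
The choice of $a_1$ allows us to replace $\ell$ by $-\ell$. We require $\ell(0,1)>0$ for III$'$, IV$'$, V$'$ and VII$'$, and $\ell(0,1)<0$ for VI$'$.

We need a stability lemma that is uniform in the dispersion. Let $K,T>0$ and $\Gamma=6(K+1)^2$, and let $d$ be a norm on $\R^2$. For functions $w$ such that $\hat w(\cdot,\zeta)$ is continuous on $[0,T]$, put
$$
[w]_d=\Bigl\|\sup_{0\leqslant t\leqslant T}e^{(1+\Gamma(T-t))d(\zeta)}|\hat w(t,\zeta)|\Bigr\|_{L^1\cap L^2}.
$$
The norm of $L^1\cap L^2$ is the sum of the two norms. By Young's inequality $[\cdot]_d$ is an algebra norm, and $[w]_d<\infty$ implies $w\in C([0,T];H^\infty)$. We write $[w]_0$ for the same expression with $d=0$.

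\begin{lemma}\label{stability}
Let $\Omega$ be a real polynomial, and let $\beta$ be an affine function with $|\beta|\leqslant1+d$. Suppose that $[w]_d\leqslant K$, and that
$$
e=\p_tw-i\Omega(D)w-|w|^2\beta(D)w
$$
satisfies $[e]_d\leqslant\exp(-\Gamma T)$. Then $\p_tv=i\Omega(D)v+|v|^2\beta(D)v$ has a solution on $[0,T]$ with $v(0)=w(0)$ and $[v-w]_d\leqslant\exp(\Gamma T)[e]_d$.
\end{lemma}

\begin{proof}
Let $\mathcal N(w_1,w_2,w_3)$ be the Duhamel integral of $(\beta(D)w_1)\bar w_2w_3$. If $\zeta=\zeta_1-\zeta_2+\zeta_3$ and $a\geqslant1$, then $d(\zeta)\leqslant\sum d(\zeta_j)$ implies
$$
(1+d(\zeta_1))e^{ad(\zeta)}\leqslant(1+d(\zeta))e^{a\sum d(\zeta_j)}.
$$
Since $\int_0^t(1+d)e^{-\Gamma(t-t')(1+d)}dt'\leqslant\Gamma^{-1}$, we obtain, for $i=1,2,3$,
$$
[e^{-\Gamma t}\mathcal N(w_1,w_2,w_3)]_d\leqslant\Gamma^{-1}[e^{-\Gamma t}w_i]_d\prod_{j\ne i}[w_j]_d.
$$
Consider the integral equation for $g=v-w$ on the ball $[e^{-\Gamma t}g]_d\leqslant e^{-\Gamma T}$, where $[g]_d\leqslant1$. Its Lipschitz constant is at most $3(K+1)^2/\Gamma=1/2$, and its source has norm at most $[e]_d/\Gamma$. The contraction principle gives the result.
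\end{proof}

The next lemma uses the profile and the backward energy estimate of \cite{cmz}.

\begin{lemma}\label{limit}
Let $Q$ be a real quadratic form on $\R^2$, possibly zero. There is $C_Q$ such that $\p_tv=iQ(D)v+|v|^2v$ has solutions $v\in C([0,T];H^2)$, $T<1$, with $[v]_0<\infty$, $\|v(0)\|\leqslant C_Q$, and $\|v(T)\|$ arbitrarily large.
\end{lemma}

\begin{proof}
The function $U=((x^2+y^2)^2+2(1-t))^{-1/2}$ solves $\p_tU=U^3$. By scaling, $\|U(t)\|=c(1-t)^{-1/4}$ and $\|Q(D)U(t)\|=c'(1-t)^{-3/4}$. Solve the equation backward from $v(T)=U(T)\in H^2$. The map $z\mapsto|z|^2z$ is monotone on $\mathbb C=\R^2$, so $\|v(t)\|_1\leqslant\|v(T)\|_1$ for $t\leqslant T$. On bounded subsets of $H^1$ we have the Brezis--Gallou\"et inequality $\|v\|_{L^\infty}^2\lesssim\log(2+\|v\|_2)$; see \cite{bg}. Since $\||v|^2v\|_2\lesssim\|v\|_{L^\infty}^2\|v\|_2$, the $H^2$ solution exists on all of $[0,T]$. Duhamel's formula gives $[v]_0<\infty$. Monotonicity also gives
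$$
\|v(0)-U(0)\|\leqslant\int_0^1\|Q(D)U(t)\|\,dt=4c'.
$$
Now let $T\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\tau,A>0$, $\zeta'\in\R^2$ and an invertible matrix $J$ depend on a large integer $n$. With $X=(x,y)$, put
$$
u(t,X)=Ae^{i(X\cdot\zeta'+t\omega(\zeta'))}v\bigl(t/\tau,\,{}^tJ(X+t\nabla\omega(\zeta'))\bigr).
$$
The frequency $z$ of $v$ corresponds to the frequency $\zeta'+Jz$ of $u$, and \eqref{bad} becomes
\begin{equation}\label{rescaled}
\p_tv=i\omega_n(D)v+|v|^2\beta_n(D)v,
\end{equation}
where
\begin{align*}
\omega_n(z)&=\tau\bigl(\omega(\zeta'+Jz)-\omega(\zeta')-\nabla\omega(\zeta')\cdot Jz\bigr),\\
\beta_n(z)&=\tau A^2(1+\ell(\zeta'+Jz)).
\end{align*}
Put $\mu_n=\jb{\zeta'}^sA|\det J|^{-1/2}$, and let $P_\rho$ be the projection onto $|z|\leqslant\rho$. Limits of symbols below are locally uniform.

\emph{Step 1. One wave packet.} Let $\tau=1/\log n$, and define $A$ by $\beta_n(0)=1$. For I and II we may assume $\ell(1,0)\ne0$, after interchanging $\xi$ and $\eta$ if necessary. Choose the other parameters as follows, with the sign for which $\ell(\zeta')\geqslant0$.
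$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{type}&\zeta'&Jz&\text{size of }\mu_n^2\\ \hline
\text{I}&(\pm n,0)&(n\tau)^{-1/2}(z_1,z_2)&n^{2s}\\
\text{IV}&(\pm n,0)&\tau^{-1/2}(n^{-1/2}z_1,z_2)&n^{2s-1/2}\\
\text{VI}&(\pm n,0)&\tau^{-1/2}(n^{-1/2}z_1,n^{1/2}z_2)&n^{2s-1}\\
\text{II}&(\pm n,0)&(n^{-1/2}z_1,z_2)&n^{2s-1/2}\log n\\
\text{III}&(\pm n,n^2)&(n^{-1/3}z_1,z_2\mp n^{2/3}z_1)&n^{4s-2/3}\log n\\
\text{V}&(0,n)&(n^{-1/2}z_1,n\tau z_2)&n^{2s-1/2}\log^2n\\
\text{VII}&(\pm n,0)&(n^{-1/2}z_1,n\tau z_2)&n^{2s-3/2}\log^2n\\
\text{III}'\text{--VII}'&(0,\pm n)&(n^{-1/2}z_1,z_2)&n^{2s-1/2}\log n
\end{array}
$$
In every row $\|J\|=o(|\zeta'|)$ and $\beta_n\to1$. Taylor's formula shows that $\omega_n$ tends to a quadratic form $Q$, which is zero after the third row. For instance, for III and $k=Jz$ we have $\omega_n(z)=\tau((k_2\pm nk_1)^2+k_1^2k_2)$.

Take $v$ from Lemma~\ref{limit}. Put $w=P_\rho v$, $K=[v]_0+1$ and $d_n(z)=|\beta_n(z)-1|+|z|/n$. Since $w$ has bounded frequency support, $[w]_{d_n}\leqslant K$ for large $n$, and its error $e_n$ in \eqref{rescaled} satisfies
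$$
\lim_{n\to\infty}[e_n]_{d_n}=\bigl[P_\rho(|v|^2v)-|w|^2w\bigr]_0.
$$
The right side tends to zero as $\rho\to\infty$. Fix $\rho$ large. For large $n$, Lemma~\ref{stability} gives solutions $v_n$ of \eqref{rescaled} with $v_n(0)=P_\rho v(0)$ and $\|P_\rho v_n(T)\|\geqslant\|v(T)\|/2$. The corresponding solutions of \eqref{bad} satisfy
$$
\|u_n(0)\|_s\leqslant2C_Q\mu_n,\qquad\|u_n(\tau T)\|_s\geqslant\mu_n\|v(T)\|/4
$$
for large $n$.

If $s=s_p$ and the type is I, IV or VI, then $\mu_n\sim1$, and a diagonal sequence proves the theorem. If $\mu_n\to0$, fix $\delta>0$ and multiply $J$ by $\mu_n/\delta$. The hypotheses then hold with $Q=0$, and the new $\mu_n$ equals $\delta$. Choosing $\|v(T)\|\geqslant\delta^{-2}$ and letting $\delta\to0$, we get data tending to zero. This covers $s<s_p$ for I--VII, and $s<1/4$ for III$'$--VII$'$.

\emph{Step 2. Two wave packets.} It remains to treat III$'$--VII$'$ with $s\geqslant1/4$ and $s\notin\mathcal S_p$. We introduce a second frequency $\zeta''=\zeta'+Jz^{(n)}$, and define $A$ by $\beta_n(z^{(n)})=1$. The parameters are as follows.
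$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\text{type}&\zeta'&\zeta''&J&\tau&\text{size of }\mu_n^2\\ \hline
\text{III}'&(n,0)&(0,n^2/2)&\diag(n^{-1},1)&1/\log n&n^{2s-1}\log n\\
\text{IV}'&0&(0,n)&\diag(1,1)&1/(2n)&1\\
\text{V}',\text{VII}'&0&(0,n)&\diag(n^{-1/4},1)&n^{-2/3}&n^{-1/12}\\
\text{VI}'&0&(n^{1/2},-3n)&\diag(n^{-1/4},1)&n^{-2/3}&n^{-1/12}
\end{array}
$$
In every row $\omega_n\to0$, $\beta_n\to0$ and $\beta_n(z^{(n)}+z)\to1$. Moreover
$$
\omega_n(z^{(n)}+z)-\omega_n(z^{(n)})\to\kappa z_2,
$$
where $\kappa=1$ for IV$'$ and $\kappa=0$ otherwise. For III$'$ this uses $\nabla\omega(\zeta')=\nabla\omega(\zeta'')$. In our range of $s$, the sequence $\mu_n$ is bounded and $\nu_n=\mu_n(\jb{\zeta''}/\jb{\zeta'})^s\to\infty$.

Fix $\delta>0$. We choose $\phi(x,y)$ with $\hat\phi\in C_0^\infty$, a time $T$, and a Schwartz solution of $\p_tW=\kappa\p_yW+|\phi|^2W$, such that
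\begin{equation}\label{amplify}
\|\phi\|_s\leqslant\delta,\qquad\|W(0)\|\leqslant\delta,\qquad\|W(T)\|\geqslant1/\delta.
\end{equation}
Indeed,
$$
W(T,x,y)=W(0,x,y+\kappa T)\exp\int_0^T|\phi(x,y+\kappa r)|^2dr.
$$
If $\kappa=0$, any small $\phi\ne0$ will do, with $T$ large. If $\kappa=1$, then $s\leqslant1/2$, and restriction to a line is unbounded from $H^{1/2}(\R^2)$ to $L^2(\R)$. So we can make $\int|\phi(0,y)|^2dy$ arbitrarily large. We then take $T$ large and $W(0)$ supported near $(0,T/2)$.

Put $K=[\phi]_0+1$ and
$$
d_n(z)=|\beta_n(z)-\beta_n(0)|+\frac{|z|}{n(1+|z^{(n)}|)}.
$$
Then $d_n\to0$ and $d_n(z^{(n)})\to1$. Lemma~\ref{stability}, with $w=\phi$ and the norm $2d_n$, gives solutions $v_n$ of \eqref{rescaled} with $v_n(0)=\phi$ and $[v_n-\phi]_{2d_n}\to0$. Since $|\beta_n|\leqslant e^{d_n}$, it follows that $[\beta_n(D)v_n]_{d_n}\to0$. Now put
$$
w=v_n+\nu_n^{-1}g_n,\qquad g_n=e^{i(X\cdot z^{(n)}+t\omega_n(z^{(n)}))}P_\rho W.
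$$
For large $n$ we have $[w]_{d_n}\leqslant K$. The error $e_n$ of $w$ satisfies
$$
\nu_ne_n=(\p_t-i\omega_n(D))g_n-|v_n|^2\beta_n(D)g_n-2\re(\bar v_ng_n)\beta_n(D)v_n+O(\nu_n^{-1})
$$
in the norm $[\cdot]_{d_n}$. By the limits above,
$$
\limsup_{n\to\infty}\nu_n[e_n]_{d_n}\leqslant C(K,T)\bigl[P_\rho(|\phi|^2W)-|\phi|^2P_\rho W\bigr]_0,
$$
and the right side tends to zero as $\rho\to\infty$. Fix $\rho$ large. For large $n$, Lemma~\ref{stability} gives a solution $\tilde v_n$ with $\tilde v_n(0)=w(0)$, such that the part of $(\tilde v_n-v_n)(T)$ with frequencies $|z-z^{(n)}|\leqslant\rho$ has $L^2$ norm at least $1/(2\delta\nu_n)$.

Return to \eqref{bad}. By \eqref{amplify}, both solutions have data of size $O(\delta)$ in $H^s$. At time $\tau T$, which tends to zero, their difference has $H^s$ norm $\gtrsim1/\delta$. Hence one of them has norm $\gtrsim1/\delta$ at that time. Letting $\delta\to0$ along a diagonal sequence completes the proof.
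\end{proof}

\begin{thebibliography}{99}
\bibitem{bt} I.~Bejenaru and D.~Tataru, \emph{Large data local solutions for the derivative NLS equation}, J. Eur. Math. Soc. \textbf{10} (2008), 957--985.
\bibitem{bks} M.~Ben-Artzi, H.~Koch and J.-C.~Saut, \emph{Dispersion estimates for third order equations in two dimensions}, Comm. Partial Differential Equations \textbf{28} (2003), 1943--1974.
\bibitem{bourgain} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, II}, Geom. Funct. Anal. \textbf{3} (1993), 107--156, 209--262.
\bibitem{bg} H.~Brezis and T.~Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.
\bibitem{cmz} T.~Cazenave, Y.~Martel and L.~Zhao, \emph{Finite-time blowup for a Schr\"odinger equation with nonlinear source term}, arXiv:1805.06415.
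\bibitem{chihara} H.~Chihara, \emph{Third order semilinear dispersive equations related to deep water waves}, arXiv:math/0404005.
\bibitem{cct} M.~Christ, J.~Colliander and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.
\bibitem{ck} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.
\bibitem{doi} S.~Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.
\bibitem{dysthe} K.~B.~Dysthe, \emph{Note on a modification to the nonlinear Schr\"odinger equation for application to deep water waves}, Proc. Roy. Soc. London Ser. A \textbf{369} (1979), 105--114.
\bibitem{gks} R.~Grande, K.~M.~Kurianski and G.~Staffilani, \emph{On the nonlinear Dysthe equation}, arXiv:2006.13392.
\bibitem{hogan} S.~J.~Hogan, \emph{The fourth-order evolution equation for deep-water gravity-capillary waves}, Proc. Roy. Soc. London Ser. A \textbf{402} (1985), 359--372.
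\bibitem{ik} A.~D.~Ionescu and C.~E.~Kenig, \emph{Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions $d\geqslant3$}, Comm. Math. Phys. \textbf{271} (2007), 523--559.
\bibitem{kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.
\bibitem{kpv} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.
\bibitem{kinoshita} S.~Kinoshita, \emph{Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation}, arXiv:1911.13265.
\bibitem{ks} H.~Koch and J.-C.~Saut, \emph{Local smoothing and local solvability for third order dispersive equations}, SIAM J. Math. Anal. \textbf{38} (2007), 1528--1541.
\bibitem{mizohata} S.~Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.
\bibitem{mps} R.~Mosincat, D.~Pilod and J.-C.~Saut, \emph{Global well-posedness and scattering for the Dysthe equation in $L^2(\mathbb R^2)$}, arXiv:2007.01613.
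\bibitem{stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{tao} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.
\end{thebibliography}
\end{document}
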